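\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\X}{{\mathbf X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assum}{Assumption}
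\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Sharp anytime-valid confidence bands for conditional hazard and survival functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musta and Patilea recently constructed confidence bands for a conditional hazard function, estimated in one pass from streaming data, which hold at all sample sizes after a burn-in. Their bands are conservative, and they left exact coverage open. We determine the asymptotic probability that a sequence of bands ever fails. Per unit of log-information, failures occur at the rate $u^2/2$ times the fixed-sample error probability, where $u$ is the critical value. For recursive kernel, series and histogram estimators, this gives closed-form bands whose coverage tends to exactly $1-\alpha$, with the error spent along the stream in a prescribed way. To first order, they are no wider than a band for a single sample size. An integral test shows that this width cannot be reduced. At the rate-optimal bandwidth, with $d_c$ continuous covariates, the earlier width is divided by $\sqrt{d_c+4}$. For the cumulative hazard and the survival function, we obtain exact coverage and replace a factor $\sqrt{\log n}$ in the width by $\sqrt{\log\log n}$.
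\end{abstract}

\section{Introduction}\label{sec:intro}

A hazard curve estimated from a stream of records is usually looked at many times. A confidence band which is to survive these looks must contain the curve at all durations and at all sample sizes $n$ after a burn-in $m$. \citet{MP2026}, hereafter MP, constructed such bands for \emph{one-pass} estimators, which average contributions that are never revised. Suppose that the $i$-th contribution has variance of order $i^a$ and resolution of order $i^{-\gamma}$. Theorem~1 of MP then gives a half-width which reaches $\{(1+a+2\gamma)\log n\}^{1/2}$ standard errors, and a coverage which tends to one, whatever the nominal level. A band for a single sample size needs only $(2\gamma\log n)^{1/2}$ standard errors \citep{BR1973}.

MP pose exact coverage as an open problem in their Section~8 and Appendix~C. They name two missing tools: a Gaussian approximation of the whole error curve, uniform in $n$, and a time-uniform boundary for its supremum. They know of no such boundary even for a kernel density estimator. We address two questions: \emph{what is the probability that a given sequence of bands ever fails}, and \emph{how narrow can the bands be}.

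Our main result, Theorem~\ref{theo:main}, answers the first question. Let the band at sample size $n$ have a half-width of $u_n$ standard errors, and let $p_n(u_n)$ be its error probability at that sample size alone, in the Gaussian approximation. Let $\V_n$ be the accumulated variance. Then
\begin{equation}\label{eq:intro}
\PP(\text{no failure at any }n\geq m)=\exp\Big\{-\sum_{n\geq m}\frac{u_n^2}{2}\,p_n(u_n)\log\frac{\V_{n+1}}{\V_n}\Big\}+o(1).
\end{equation}
The learner enters only through $\V_n$ and the fixed-sample problem, and neither stationarity nor differentiability is required. The equality needs the correlations to decay at the scale of the resolution. Without this decay, the right-hand side remains a lower bound.

Theorem~\ref{theo:band} answers the second question. It gives explicit critical values $u_n\sim(2\gamma\log n)^{1/2}$ with limiting coverage exactly $1-\alpha$, and a necessary and sufficient condition for an increasing boundary to be crossed only finitely often. Uniformity in $n$ therefore has no cost to first order. These results apply to the three learners of MP, under their assumptions on the data, for every undersmoothing exponent in their range. With a higher-order kernel, we also cover the rate-optimal exponent and remove the logarithmic loss in their rate. For the cumulative hazard and the survival function, we improve the order of the width.

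For a scalar mean, confidence sequences with asymptotically exact coverage, called sharp, are due to \citet{RS1970}, \citet{WASKR2024} and \citet{GK2025}; see \citet{MW2026} for finite horizons. The scalar ancestors of \eqref{eq:intro} and of our integral test are the theorem of \citet{DE1956} and Kolmogorov's test; see \citet{CL2006} for locally stationary random fields. Time-uniform bands for functions estimated without smoothing are given by \citet{HR2022} and \citet{HZR2026} and, with a fixed width, by \citet{GH2011}. \citet{GSHD2022} obtain a Gumbel limit for the monitoring of a high-dimensional mean. Our Gaussian approximation adapts the smooth maximum technique of \citet{CCK2013} to an infinite horizon. Computing a crossing probability from a mean sojourn time is an idea developed by \citet{B1992} and \citet{A1989}. Here we combine it with Ehrhard's inequality, which gives matching bounds without a model for the local covariance.

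Section~\ref{sec:onepass} gives the conditions and Section~\ref{sec:inference} the general results. Section~\ref{sec:learners} treats the three learners, and Section~\ref{sec:discussion} discusses the limitations. The proofs are in the appendices.

\section{One-pass estimation}\label{sec:onepass}

\subsection{Setting and notation}

Let $Z_1,Z_2,\ldots$ be independent observations, let $\T=[t_0,t_1]$, and let $\|\cdot\|$ be the supremum norm on $\T$. As in MP, the estimator of a function $g$ on $\T$ has a \emph{one-pass expansion}
\[
\hat g_n(t)=\frac1n\sum_{i=1}^n\psi_i(t;Z_i)+\mathfrak r_n(t),
\]
with deterministic functions $\psi_i$. Put $\xi_i=\psi_i(\cdot;Z_i)-\EE\psi_i(\cdot;Z_i)$ and $\bar g_n=n^{-1}\sum_{i\leq n}\EE\psi_i(\cdot;Z_i)$. Let $v>0$ be a function on $\T$, the variance profile, with a positive estimator $\hat v_n$, and put $\zeta_i=\xi_i/\sqrt v$. The letters $c,C$ denote positive constants which may change from line to line, and $\bar\Phi=1-\Phi$ is the standard normal tail. All processes are taken separable.

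Two positive nondecreasing sequences describe the learner: the variance scale $\vv_i$ and the inverse resolution $N_i$. We assume $\vv_{2i}\leq C\vv_i$ and $N_{2i}\leq CN_i$, and write
\[
\V_n=\sum_{i\leq n}\vv_i,\qquad s_n=\log\V_n,\qquad \sigma_n=\frac{\V_n^{1/2}}{n},\qquad \hat\sigma_n(t)=\sigma_n\hat v_n(t)^{1/2}.
\]
The target $g_n$ is either $g$ or its smoothed version $\bar g_n$. The band $[\hat g_n\pm u_n\hat\sigma_n]$ contains it if and only if $T_n\leq u_n$, where
\[
T_n=\|(\hat g_n-g_n)/\hat\sigma_n\|.
\]

\subsection{Conditions}

Let $a\in[0,1)$ and $\kappa\in(0,1)$, where $\kappa$ may be arbitrarily small.

\medskip\noindent
\textbf{Condition (G)} (contributions). There are correlation functions $\rho_i$ on $\T^2$ such that:
\begin{enumerate}
\item[(G1)] $\vv_i\leq Ci^a$ and $\|\zeta_i\|\leq C\vv_i$ a.s.
\item[(G2)] $\sup_{t,t'}|\Cov\{\zeta_i(t),\zeta_i(t')\}-\vv_i\rho_i(t,t')|\leq C\vv_ii^{-\kappa}$.
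\item[(G3)] Each subinterval of $\T$ of length at most $1/N_n$ is a union of at most $C$ intervals, on each of which, for all $i\leq n$,
\[
1-\rho_i(t,t')\leq C(N_n|t-t'|)^\kappa\qquad\text{and}\qquad|\zeta_i(t)-\zeta_i(t')|\leq Cn^C|t-t'|\ \text{ a.s.}
\]
\end{enumerate}

\noindent
\textbf{Condition (R)} (remainders). Almost surely,
\[
\|(\bar g_n-g_n+\mathfrak r_n)/\sqrt v\|=O(n^{-\kappa}\sigma_n)\qquad\text{and}\qquad\|\hat v_n/v-1\|=O(n^{-\kappa}).
\]

\noindent
\textbf{Condition (L)} (localization). $N_i\geq ci^\kappa$ and $|\rho_i(t,t')|\leq C(N_i|t-t'|)^{-\kappa}$.

\medskip
The critical values are explicit in the following two cases, each with an exponent $\nu$ and a sequence $E_n\asymp N_n$.
\begin{enumerate}
\item[(S)] (Smooth) $\rho_i(t,t')=\varrho(N_i(t-t'))$, where $\varrho$ is a stationary correlation function such that $|\varrho(x)|\leq C/|x|$ and $\varrho(x)=1-\mu x^2/2+o(x^2)$ at $0$, with $\mu>0$. Put
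\[
\nu=1,\qquad \mu_n=\frac{\mu}{\V_n}\sum_{i\leq n}\vv_iN_i^2,\qquad E_n=\frac{(t_1-t_0)\sqrt{\mu_n}}{\pi}.
\]
\item[(H)] (Histogram) $N_i/N_1$ is a power of $2$ and $\rho_i(t,t')=\1\{\lfloor N_it\rfloor=\lfloor N_it'\rfloor\}$. Put $\nu=1/2$ and $E_n=(t_1-t_0)N_n/\sqrt\pi$.
\end{enumerate}

\section{Anytime-valid inference}\label{sec:inference}

\subsection{The leading constant}

MP call $[\hat g_n\pm\hat L_n]$ a $(1-\alpha)$-\emph{asymptotic confidence band sequence} if its half-widths are equivalent, almost surely and uniformly in $t$, to those of bands which contain $g$ for all $n$ with probability at least $1-\alpha$. This holds for every $\alpha$ as soon as
\begin{equation}\label{eq:first}
\limsup_n\|(\hat g_n-g)/\hat L_n\|\leq1\quad\text{a.s.},
\end{equation}
as the half-widths $\max\{\hat L_n,|\hat g_n-g|\}$ show. We first improve the constant of MP under exactly their hypotheses, by the geometric blocking familiar from the law of the iterated logarithm.

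Let $\mathfrak S_n=\sum_{i\leq n}\xi_i$, $V_n=\Var\mathfrak S_n$ and $w_n=n^{-(1-a)/2}\sqrt{\log(n+1)}$. We use the following consequences of their hypotheses, which hold almost surely and uniformly on $\T$. First, $|\xi_i|$ and $\Var\xi_i$ are at most $Ci^a$. Second, $V_n\sim\V_nv\sim\V_n\hat v_n\asymp n^{1+a}$, with $v$ continuous. Third, $\mathfrak r_n$, $\bar g_n-g$ and $(\mathfrak S_n-\mathfrak S_n\circ\pi_n)/n$ are $o(w_n)$. Here $\pi_n$ rounds down to a grid $G_{\ell_n}$, and these grids are nested, with a mesh tending to zero.

\begin{proposition}\label{prop:first}
Assume the hypotheses of Theorem~1(i) of MP, with $\log|G_{\ell_n}|\leq\{\gamma+o(1)\}\log n$ for some $\gamma>0$. Then \eqref{eq:first} holds with $\hat L_n=(2\gamma\log n)^{1/2}\hat\sigma_n$.
\end{proposition}

Such a statement does not involve $\alpha$, and it does not determine the coverage of the computable band. The next results do.

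\subsection{General results under a one-pass expansion}

Let $\eta_i$ be independent centered Gaussian processes with covariances $\vv_i\rho_i$, and put
\[
\ZZ_n=\V_n^{-1/2}\sum_{i\leq n}\zeta_i,\qquad\GG_n=\V_n^{-1/2}\sum_{i\leq n}\eta_i,\qquad p_n(u)=\PP(\|\GG_n\|>u).
\]

\begin{theorem}[Gaussian approximation]\label{theo:gauss}
Under Condition (G), there are $c,C>0$ such that, for all $m\geq2$ and all sequences $(u_n)_{n\geq m}$ in $(-\infty,\infty]$,
\[
\big|\PP(\|\ZZ_n\|\leq u_n\ \forall n\geq m)-\PP(\|\GG_n\|\leq u_n\ \forall n\geq m)\big|\leq Cm^{-c}.
\]
If Condition (R) also holds and $\|\ZZ_n\|$ is replaced by $T_n$, the difference tends to zero as $m\to\infty$, uniformly in $(u_n)$.
\end{theorem}

We now consider boundaries $(u_n)_{m\leq n<\bar m}$, where both the values $u_n$ and the horizon $\bar m\leq\infty$ may depend on $m$. Let $\I_k=\{n:2^km\leq n<2^{k+1}m,\ n<\bar m\}$, $k\geq0$, be the dyadic blocks.

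\begin{definition}\label{def:regular}
The boundaries are \emph{regular} if $\inf_nu_n\to\infty$ as $m\to\infty$ and, for a constant $A$ not depending on $m$, the total variation of $n\mapsto u_n^2$ within each block is at most $A$, and
\[
\sum_kq_k\leq A,\qquad\text{where }q_k=\max_{n\in\I_k}u_n^2\,p_n(u_n).
\]
\end{definition}

The last requirement says that the error is spent at a bounded and summable rate. It excludes, for example, spending all of it at the first look.

\begin{theorem}[Failure probability]\label{theo:main}
Assume Conditions (G) and (R). For regular boundaries, let
\[
\Theta_m=\sum_{m\leq n<\bar m}\frac{u_n^2}{2}\,p_n(u_n)\,(s_{n+1}-s_n),\qquad \Pi_m=\PP(T_n\leq u_n\text{ for all }m\leq n<\bar m).
\]
\begin{enumerate}
\item[(i)] $\Pi_m\geq e^{-\Theta_m}-o(1)$ as $m\to\infty$.
\item[(ii)] If Condition (L) also holds, then $\Pi_m=e^{-\Theta_m}+o(1)$.
\end{enumerate}
\end{theorem}

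To build a band, choose a probability density $\varphi$ on $[0,\infty)$ such that $\log\varphi$ is Lipschitz. It distributes the error along the stream, like the spending function of \citet{LD1983}. For $\alpha\in(0,1)$, $n\geq m$ and $m$ large, define
\begin{equation}\label{eq:boundary}
x_n=s_n-s_m,\qquad y_n=\log\frac{E_n}{|\log(1-\alpha)|\,\varphi(x_n)},\qquad u_{m,n}=(2y_n+2\nu\log y_n)^{1/2}.
\end{equation}

\begin{theorem}[Sharp bands and integral test]\label{theo:band}
Assume Conditions (G), (R) and (L), and either (S) or (H).
\begin{enumerate}
\item[(i)] The bands defined by \eqref{eq:boundary} have asymptotically exact coverage:
\[
\lim_{m\to\infty}\PP\big(|\hat g_n(t)-g_n(t)|\leq u_{m,n}\hat\sigma_n(t)\ \text{ for all }n\geq m\text{ and all }t\in\T\big)=1-\alpha.
\]
If only the sample sizes with $x_n\leq x$ are monitored, the limit is $(1-\alpha)^{\int_0^x\varphi}$.
\item[(ii)] For every nondecreasing sequence $u_n\to\infty$, the probability that $T_n>u_n$ infinitely often is $0$ or $1$, according as
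\[
\sum_n\frac{N_n}{n}\,u_n^{2\nu}e^{-u_n^2/2}
\]
converges or diverges. In particular,
\begin{equation}\label{eq:lil}
\limsup_n\frac{T_n^2-2\log N_n}{\log\log n}=2\nu+2\quad\text{a.s.}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Width]\label{rem:width}
For $\varphi(x)=(1+x)^{-2}$ and $N_n\asymp n^\gamma$, we have $u_{m,n}^2=2\gamma\log n+O(\log\log n)$, uniformly in $n\geq m$. By \eqref{eq:lil}, neither the leading constant nor the order of the second term can be improved. The ratio to the largest critical value of MP, given in their Remark~6, tends to $\{2\gamma/(1+a+2\gamma)\}^{1/2}$. For $a=\gamma(d_c+1)$ and $\gamma=1/(d_c+5)$, this is $(d_c+4)^{-1/2}$, about $0.45$ with one continuous covariate.
\end{remark}

\section{The three learners}\label{sec:learners}

\subsection{Estimators and assumptions}

An observation contains a duration $Y$, an indicator $I$ which equals $1$ when the event time is observed exactly, and covariates $\X=(\X_c,\X_d)$. Here $\X_c$ has $d_c\geq1$ continuous components and $\X_d$ takes finitely many values. Fix $\x=(\x_c,\x_d)$ and $0<t_0<t_1<\tau_0$. For the mechanisms studied by MP, the conditional hazard is $\lambda=f/R$. The numerator $f(t)=f_{Y,I,\X}(t,1,\x)$ is the density of $(Y,\X)$ on $\{I=1\}$, and $R$ is an at-risk function. Under right censoring, for instance, $R(t)=\PP(Y\geq t\mid\X=\x)f_\X(\x)$. The estimator is $\hat\lambda_n=\hat f_n/\hat R_n$, with
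\[
\hat f_n(t)=\frac1n\sum_{i\leq n}\1\{I_i=1,\X_{i,d}=\x_d\}\,\mathsf K_i(Y_i,t)\,W_i(\X_{i,c}).
\]
Let $0<\gamma<1/(d_c+1)$, $a=\gamma(d_c+1)$ and $\ww_i=\int W_i^2$. Let $K$ be a symmetric Lipschitz probability density supported on $[-1,1]$, and $c_K=\int K^2$. The learners of MP are the following.

\emph{Kernel.} $\mathsf K_i(y,t)=N_iK(N_i(y-t))$ with $1/N_i=c_bi^{-\gamma}$, and $W_i$ is the product kernel built from $K$, centered at $\x_c$, with bandwidth $c_hi^{-\gamma}$. We take $\vv_i=c_KN_i\ww_i$ and case (S), with $\varrho=K*K/c_K$ and $\mu=\int K'^2/c_K$.

\emph{Series.} $\mathsf K_i$ is the kernel of the orthogonal projection in $L^2[0,\tau_0]$ on the first $J_i+1$ functions of the list $1,t,t^2,\cos(\pi t/\tau_0),\cos(2\pi t/\tau_0),\ldots$, and it vanishes for $y>\tau_0$. Here $J_i=\lfloor c_Ji^\gamma\rfloor\vee1$, and $W_i$ is as above. We take $N_i=J_i/\tau_0$, $\vv_i=N_i\ww_i$ and case (S), with $\varrho(x)=\sin(\pi x)/(\pi x)$ and $\mu=\pi^2/3$.

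\emph{Histogram.} $\mathsf K_i(y,t)=N_i\1\{\lfloor N_iy\rfloor=\lfloor N_it\rfloor\}$, with $N_i=2^{k_i}/\tau_0$ and $k_i=\lfloor\gamma\log_2i\rfloor$, and $W_i$ is the uniform density on the dyadic cube of side $2^{-k_i}$ containing $\x_c$. We take $\vv_i=N_i\ww_i$ and case (H).

\begin{assum}\label{ass:data}
\begin{enumerate}
\item[(a)] On the product of $[0,\tau_0]$ and a closed ball around $\x_c$, the function $(y,\z_c)\mapsto f_{Y,I,\X}(y,1,(\z_c,\x_d))$ has continuous second derivatives (kernel), has Lipschitz second derivatives (series), or is Lipschitz (histogram).
\item[(b)] On $\T$, the function $R$ is Lipschitz and bounded away from zero, and $\sup|\hat R_n-R|=O(n^{-\mathfrak d})$ a.s., for some $\mathfrak d>0$.
\end{enumerate}
\end{assum}

The smoothness and positivity requirements are part of Assumption~3 of MP. By their Propositions~3--5, the bias of $\hat f_n$ is $O(n^{-\mathfrak b})$ uniformly, with $\mathfrak b=2\gamma$ for the kernel and series learners and $\mathfrak b=\gamma$ for the histogram. Under the same assumption, their Proposition~6 shows that a recursive kernel estimator of $R$ with bandwidth $i^{-\beta}$ attains every $\mathfrak d<\min\{2\beta,(1-\beta d_c)/2\}$. This covers right censoring, left truncation and modified current status data. The choice $\beta=1/(d_c+4)$ meets all the requirements on $\mathfrak d$ below. The estimators of $R$ and of the variance profiles are truncated below at $1/n$.

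\subsection{The conditional hazard function}

\begin{theorem}[Hazard]\label{theo:hazard}
Let Assumption~\ref{ass:data} hold, with $\inf_\T f>0$ and $2\mathfrak d>1-a$. Take $\hat g_n=\hat\lambda_n$ and $\hat v_n=\hat f_n/\hat R_n^2$.
\begin{enumerate}
\item[(i)] For the three learners, the conclusions of Theorems~\ref{theo:gauss}--\ref{theo:band} hold for the smoothed hazard $g_n=\EE\hat f_n/R$. They hold for $g_n=\lambda$ if $\gamma>1/(d_c+5)$ (kernel and series) or $\gamma>1/(d_c+3)$ (histogram).
\end{enumerate}
Consider next the kernel learner with $\gamma=1/(d_c+5)$, and let $K$ be signed, with $\int x^2K(x)\dd x=0$.
\begin{enumerate}
\item[(ii)] If the second derivatives in Assumption~\ref{ass:data}(a) are Lipschitz, the same conclusions hold for $g_n=\lambda$.
\item[(iii)] Without this additional smoothness, let both bandwidths be proportional to $\{\log(i+2)/(i+2)\}^{\gamma}$. Then $\hat L_n=(2\log N_n)^{1/2}\hat\sigma_n$ satisfies \eqref{eq:first} for $g=\lambda$, and $\|\hat L_n\|=O\{(\log n/n)^{2/(d_c+5)}\}$ a.s.
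\end{enumerate}
\end{theorem}

The rate in (iii) is the classical uniform rate for a twice differentiable function of $d_c+1$ variables \citep{S1982}. The best rate in MP is $n^{-2/(d_c+5)}\sqrt{\log n}$.

\subsection{The conditional cumulative hazard and the survival function}

Let $\Lambda(t)=\int_0^t\lambda$ and $\hat\Lambda_n(t)=\int_0^t\hat\lambda_n$. The kernel learner is corrected at the origin as in Proposition~3(ii) of MP. Integration destroys the localization, so we calibrate directly through Theorem~\ref{theo:gauss}. In this subsection,
\[
\vv_i=\ww_i,\qquad v(t)=\int_0^t\frac{f}{R^2},\qquad\hat v_n(t)=\int_0^t\frac{\hat f_n}{\hat R_n^2},
\]
and $\hat\sigma_n$ and $x_n$ are defined accordingly. Let $\mathsf O$ be the Ornstein--Uhlenbeck sheet, the centered Gaussian field with covariance $e^{-(|x-x'|+|y-y'|)/2}$, and let
\[
F_l(b)=\PP\big(|\mathsf O(x,y)|\leq b+\sqrt{2\log(1+x)}\ \text{ for all }x\geq0,\ 0\leq y\leq l\big).
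\]

\begin{theorem}[Cumulative hazard]\label{theo:cumhaz}
Let Assumption~\ref{ass:data} hold, with part (b) on $[0,t_1]$, and assume $\int_0^{t_0}f>0$ and $2\min(\mathfrak b,\mathfrak d)>1-\gamma d_c$. Let $\hat l_m$ be the positive part of $\log\{\hat v_m(t_1)/\hat v_m(t_0)\}$, let $\hat b_m$ be the smallest solution of $F_{\hat l_m}(b)=1-\alpha$, and let
\[
\hat L_{m,n}(t)=\big\{\hat b_m+\sqrt{2\log(1+x_n)}\big\}\,\hat\sigma_n(t).
\]
Then $\PP(|\hat\Lambda_n(t)-\Lambda(t)|\leq\hat L_{m,n}(t)\text{ for all }n\geq m\text{ and }t\in\T)\to1-\alpha$. The bands with limits $\exp(-\hat\Lambda_n\pm\hat L_{m,n})$ have the same coverage for the survival function $e^{-\Lambda}$.
\end{theorem}

As $n\to\infty$, the half-width is equivalent to $(2\log\log n)^{1/2}\hat\sigma_n(t)$, whereas in Theorem~3 of MP it is of order $(\log n)^{1/2}\hat\sigma_n(t)$. By Kolmogorov's law of the iterated logarithm, no smaller constant is possible, even at a single $t$.

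\section{Discussion}\label{sec:discussion}

\paragraph{Scope.} Conditions (G) and (R) ask for more than the general conditions of MP. Some strengthening is unavoidable: those conditions allow a remainder of $o(\sqrt{\log n})$ standard errors, while a shift of the boundary of order $1/\sqrt{\log n}$ already changes the limiting coverage. For the same reason, we do not claim exact coverage of $\lambda$ at the rate-optimal exponent, except in Theorem~\ref{theo:hazard}(ii). Our optimality statements concern bands of the form $[\hat g_n\pm u_n\hat\sigma_n]$ around a given estimator.

\paragraph{Accuracy.} The closed form \eqref{eq:boundary} is an extreme value approximation, and its convergence may be slow. We have not studied it numerically. For the hazard, the functions $\rho_i$ are known, so that a boundary can also be calibrated by simulating $(\GG_n)$. This relies on Theorem~\ref{theo:gauss} only.

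\paragraph{Data-dependent tuning.} The tuning parameters are deterministic here, as in MP. Their questions on data-driven tuning and on calendar-time monitoring remain open.

\begin{thebibliography}{99}\small

\bibitem[Aldous(1989)]{A1989} D. Aldous. \emph{Probability Approximations via the Poisson Clumping Heuristic}. Springer, 1989.

\bibitem[Berman(1992)]{B1992} S. M. Berman. \emph{Sojourns and Extremes of Stochastic Processes}. Wadsworth \& Brooks/Cole, 1992.

\bibitem[Bickel and Rosenblatt(1973)]{BR1973} P. J. Bickel and M. Rosenblatt. On some global measures of the deviations of density function estimates. \emph{Ann. Statist.}, 1:1071--1095, 1973.

\bibitem[Chan and Lai(2006)]{CL2006} H. P. Chan and T. L. Lai. Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. \emph{Ann. Probab.}, 34:80--121, 2006.

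\bibitem[Chernozhukov et~al.(2013)]{CCK2013} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.}, 41:2786--2819, 2013.

\bibitem[Chernozhukov et~al.(2015)]{CCK2015} V. Chernozhukov, D. Chetverikov and K. Kato. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields}, 162:47--70, 2015.

\bibitem[Chernozhukov et~al.(2017)]{CCK2017} V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.}, 45:2309--2352, 2017.

\bibitem[Darling and Erd\H{o}s(1956)]{DE1956} D. A. Darling and P. Erd\H{o}s. A limit theorem for the maximum of normalized sums of independent random variables. \emph{Duke Math. J.}, 23:143--155, 1956.

\bibitem[Ehrhard(1983)]{E1983} A. Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.}, 53:281--301, 1983.

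\bibitem[Gnettner and Kirch(2025)]{GK2025} F. Gnettner and C. Kirch. A new and flexible class of sharp asymptotic time-uniform confidence sequences. arXiv:2502.10380, 2025.

\bibitem[G\"osmann et~al.(2022)]{GSHD2022} J. G\"osmann, C. Stoehr, J. Heiny and H. Dette. Sequential change point detection in high dimensional time series. \emph{Electron. J. Stat.}, 16, 2022. arXiv:2006.00636.

\bibitem[Gr{\o}nneberg and Hjort(2011)]{GH2011} S. Gr{\o}nneberg and N. L. Hjort. On the errors committed by sequences of estimator functionals. \emph{Math. Methods Statist.}, 20, 2011. arXiv:2602.23021.

\bibitem[Howard and Ramdas(2022)]{HR2022} S. R. Howard and A. Ramdas. Sequential estimation of quantiles with applications to A/B testing and best-arm identification. \emph{Bernoulli}, 28:1704--1728, 2022.

\bibitem[Hultberg et~al.(2026)]{HZR2026} B. Hultberg, D. Zachariah and A. H. Ribeiro. Anytime valid confidence bands for distribution functions. arXiv:2610.36149, 2026.

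\bibitem[Lan and DeMets(1983)]{LD1983} K. K. G. Lan and D. L. DeMets. Discrete sequential boundaries for clinical trials. \emph{Biometrika}, 70:659--663, 1983.

\bibitem[Leadbetter et~al.(1983)]{LLR1983} M. R. Leadbetter, G. Lindgren and H. Rootz\'en. \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, 1983.

\bibitem[Li and Shao(2002)]{LS2002} W. V. Li and Q.-M. Shao. A normal comparison inequality and its applications. \emph{Probab. Theory Related Fields}, 122:494--508, 2002.

\bibitem[Mathis and Waudby-Smith(2026)]{MW2026} C. Mathis and I. Waudby-Smith. Confidence horizons. arXiv:2608.03889, 2026.

\bibitem[Musta and Patilea(2026)]{MP2026} E. Musta and V. Patilea. Anytime-valid inference for conditional hazard and survival functions with streaming data. arXiv:2611.22477, 2026.

\bibitem[Piterbarg(1996)]{P1996} V. I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.

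\bibitem[Robbins and Siegmund(1970)]{RS1970} H. Robbins and D. Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.}, 41:1410--1429, 1970.

\bibitem[Royen(2014)]{R2014} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem[Stone(1982)]{S1982} C. J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.}, 10:1040--1053, 1982.

\bibitem[Waudby-Smith et~al.(2024)]{WASKR2024} I. Waudby-Smith, D. Arbour, R. Sinha, E. H. Kennedy and A. Ramdas. Time-uniform central limit theory and asymptotic confidence sequences. \emph{Ann. Statist.}, 52, 2024. arXiv:2103.06476.

\end{thebibliography}

\appendix

\section{Probabilistic tools}\label{app:tools}

\subsection{Known inequalities and preliminary bounds}

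Besides the inequalities of Bernstein, Slepian, Dudley and Borell, and Rice's formula, we use four results on a centered Gaussian vector $\Y\in\RR^M$, $M\geq2$, with unit variances and correlations $r_{jl}$.
\begin{enumerate}
\item[(T1)] Nazarov's inequality \citep[Lemma~A.1]{CCK2017}. For all real $u_j$ and $\varepsilon>0$,
\[
\PP(\Y_j\leq u_j+\varepsilon\ \forall j)-\PP(\Y_j\leq u_j\ \forall j)\leq C\varepsilon\sqrt{\log M}.
\]
\item[(T2)] The inequality of \citet{E1983}. For $u_j\geq0$, the function $x\mapsto\Phi^{-1}\{\PP(|\Y_j|\leq u_j+x\ \forall j)\}$ is concave on $(0,\infty)$.
\item[(T3)] The Gaussian correlation inequality \citep{R2014}. For closed symmetric convex sets $B,B'$, $\PP(\Y\in B\cap B')\geq\PP(\Y\in B)\PP(\Y\in B')$.
\item[(T4)] The normal comparison inequality \citep[Theorem~2.1]{LS2002}, combined with $\arcsin r\leq\pi r/2$ on $[0,1]$. If the indices are partitioned into boxes $B$, then
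\[
\PP(\Y_j\leq u_j\ \forall j)\leq\prod_B\PP(\Y_j\leq u_j\ \forall j\in B)+\frac14\sum r_{jl}\exp\Big\{-\frac{u_j^2+u_l^2}{2(1+r_{jl})}\Big\},
\]
where the sum is over the pairs in distinct boxes with $r_{jl}>0$.
\end{enumerate}
By monotone limits, (T2) and (T3) extend to the processes considered below.

Monotonicity and the doubling conditions imply that $\V_n/n$ is nondecreasing and that
\[
\V_n\asymp n\vv_n,\qquad s_{n+1}-s_n\leq C/n,\qquad\log2\leq s_{2n}-s_n\leq C,\qquad N_n/N_i\leq C(n/i)^C\quad(i\leq n).
\]
For $n\leq n'$,
\begin{equation}\label{eq:cov}
\Cov\{\GG_n(t),\GG_{n'}(t')\}=e^{-(s_{n'}-s_n)/2}\,r_n(t,t'),\qquad r_n=\V_n^{-1}\sum_{i\leq n}\vv_i\rho_i.
\end{equation}
Since $|\rho_i|\leq1$, the bound in (L) also holds with any exponent $\kappa_1\in(0,\kappa)$. For $\kappa_1$ small, $n^{-1}\sum_{i\leq n}(N_n/N_i)^{\kappa_1}\leq C$. As $\vv_i/\V_n\leq C/n$, Condition (L) therefore gives
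\begin{equation}\label{eq:decay}
|r_n(t,t')|\leq C(N_n|t-t'|)^{-\kappa_1}.
\end{equation}

For $\varepsilon\in(0,1)$, cut the intervals of (G3) into parts of length at most $\varepsilon/N_n$, and pick one point in each part. This gives a grid $\T_n(\varepsilon)$, with at most $C/\varepsilon$ points in any interval of length $1/N_n$. Let $[t]$ be the point chosen in the part containing $t$. Let $\Y$ be a centered Gaussian process whose covariance is a convex combination of $\rho_1,\ldots,\rho_n$. The inequalities of Dudley and Borell on each part, and a union bound, give for $x>0$
\begin{equation}\label{eq:osc}
\PP\Big\{\sup_t|\Y(t)-\Y([t])|>x\Big\}\leq\frac{CN_n}{\varepsilon}\,e^{-cx^2\varepsilon^{-\kappa}},\qquad\PP(\|\Y\|>x)\leq CN_ne^{-cx^2}.
\end{equation}
The second bound follows from the first one with $\varepsilon=1/2$.

The next lemma rests on a known representation of the density of a Gaussian maximum; see \citet{CCK2015}.

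\begin{lemma}\label{lem:level}
Let $\Y$ be a centered Gaussian process with unit variance, and $p(u)=\PP(\sup|\Y|>u)$. For $1\leq u\leq u'$,
\[
p(u)\leq\frac{u'}{u}\,e^{(u'^2-u^2)/2}\,p(u')\qquad\text{and}\qquad p(u)-p(u')\leq2u'(u'-u).
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that the index set is finite. List the distinct variables among the $\pm\Y(t)$ as $\Y_j$, with correlations $r_{jl}$. Their maximum has density
\[
\Phi'(y)\sum_j\PP\{\Y_l-r_{jl}\Y_j\leq(1-r_{jl})y\ \forall l\},
\]
and the sum is nondecreasing in $y$. Hence $p/\bar\Phi$ is nondecreasing. Both claims follow, since $\Phi'(y)/\bar\Phi(y)\leq y+1/y$ for $y>0$.
\end{proof}

\subsection{The local crossing probability}

The following lemma produces the factor $u^2/2$. It assumes nothing about the dependence between the coordinates, which may vary with time.

\begin{lemma}\label{lem:local}
Let $X$ be a continuous centered Gaussian process in $\RR^M$ with independent increments, whose coordinates are standard Brownian motions. Put $U_s=e^{-s/2}X(e^s)$, $U^*_s=\max_j|U_{s,j}|$, $p(s)=\PP(U^*_s>u)$ and $h=u^{-3/2}$. There is a universal function $\epsilon(u)$, tending to zero as $u\to\infty$, such that the following holds for $u$ large and every interval $Q=[s',s'']$ of length at most $1$.
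\begin{enumerate}
\item[(i)] $\displaystyle\PP\Big(\sup_QU^*\geq u\Big)\leq\{1+\epsilon(u)\}\frac{u^2}{2}\int_Qp+\epsilon(u)\,u^2\sup_Qp$.
\item[(ii)] If $\log(2M)\leq u^{1/3}$ and $s''-s'\geq h$, then $\displaystyle\PP\Big(\sup_QU^*\geq u\Big)\geq\{1-\epsilon(u)\}\frac{u^2}{2}\int_{s'}^{s''-h}p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\inf\{s\geq s':U^*_s\geq u\}$. Consider a coordinate and a sign, both chosen using the past up to a stopping time. If this signed coordinate equals $y$ at that time, its conditional law $w$ time units later is $N(e^{-w/2}y,1-e^{-w})$. The probability that it then exceeds $u$ increases with $y$. For $y=u$ it equals $\chi(w)=\bar\Phi(u\sqrt{\tanh(w/4)})$. Since $h\to0$, $u^2h\to\infty$ and $\int_0^\infty\bar\Phi(\sqrt x)\dd x=1/2$,
\begin{equation}\label{eq:chi}
\int_0^h\chi(w)\dd w=\frac{2+o(1)}{u^2}.
\end{equation}

(i) Following the signed coordinate which is maximal at $\tau$ gives $\int_Qp\geq\PP(\tau\leq s''-h)\int_0^h\chi$. Next, cut $Q\cap[s''-h,s'']$ into at most $\lceil u^2h\rceil$ intervals of length at most $u^{-2}$. By the same argument, the probability of reaching $u$ in one given interval is at most $p(s)/\bar\Phi(1/2)$, where $s$ is its right endpoint. Together, these intervals contribute at most $Cu^{1/2}\sup_Qp$.

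(ii) Fix $s\in[s'+h,s'']$, and let $\tilde U$ be the signed coordinate which is maximal at time $s-h$. We first show that
\begin{equation}\label{eq:onestep}
\PP(\tilde U_s>u)\geq(1-Cuh)\,p(s-h).
\end{equation}
By (T2), $z(x)=\Phi^{-1}\{\PP(U^*_{s-h}\leq x)\}$ is concave. For $x\geq u/2$ and $u$ large,
\[
\bar\Phi(x)\leq\PP(U^*_{s-h}>x)\leq2M\bar\Phi(x)\leq\bar\Phi(x-1),
\]
so that $x-1\leq z(x)\leq x$. A supporting line of $z$ at $u$ thus has a slope $\varsigma\in[1,1+2/u]$. Since $z$ lies below this line, $U^*_{s-h}$ is stochastically larger than $N(\mu_0,\varsigma^{-2})$, with $\mu_0=u-z(u)/\varsigma\in[0,3]$. Now $\tilde U_s$ is the sum of $e^{-h/2}U^*_{s-h}$ and an independent $N(0,1-e^{-h})$ variable. It is therefore stochastically larger than a normal variable with mean $e^{-h/2}\mu_0<u$ and variance at least $\varsigma^{-2}$. Hence
\[
\PP(\tilde U_s>u)\geq\bar\Phi\{\varsigma(u-e^{-h/2}\mu_0)\}\geq\bar\Phi\{z(u)+2h\}\geq(1-Cuh)\,\bar\Phi\{z(u)\},
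\]
which is \eqref{eq:onestep}.

If $\tilde U_s>u$, then $\tau\leq s$. On $\{\tau>s-h\}$, continuity gives $\tilde U_\tau\leq u$. Thus
\begin{equation}\label{eq:split}
\PP(\tilde U_s>u)\leq\EE[\chi(s-\tau)\1\{s-h<\tau\leq s\}]+\PP(\tau\leq s-h,\ U^*_s>u).
\end{equation}
On the last event, either $U^*_{s-h}>u+uh/4$, or some coordinate of $U_s-e^{-h/2}U_{s-h}$ exceeds $uh/5$ in absolute value. These coordinates have variance at most $h$ and are independent of $\{\tau\leq s-h\}$. Since $\bar\Phi(u)\leq p(s-h)$, the last term of \eqref{eq:split} is at most
\[
2Me^{-u^2h/4}\,p(s-h)+2Me^{-u^2h/50}\,\PP(\tau\leq s'').
\]
Both prefactors are $o(u^{-2})$, because $u^2h=u^{1/2}$. Combining \eqref{eq:onestep} and \eqref{eq:split} and integrating over $s$, we get
\[
\{1-o(1)\}\int_{s'}^{s''-h}p\leq\PP(\tau\leq s'')\Big\{\int_0^h\chi+o(u^{-2})\Big\}.
\]
Now use \eqref{eq:chi}.
\end{proof}

\subsection{Decoupling}

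The next lemma is a version, over infinitely many scales, of the usual normal comparison argument of extreme value theory \citep{LLR1983}. Put $L_k=\log(2^km)$ and $N_{(k)}=N_{2^{k+1}m}$.

\begin{lemma}\label{lem:decouple}
Assume (L), and let $A\geq1$. For $k\geq0$, let $\mathcal X_k$ be a finite set of triples $x=(n,t,e)\in\I_k\times\T\times\{\pm1\}$, of which at most $L_k^A$ have $t$ in any given interval of length $1/N_{(k)}$. Let $\Y_x=e\,\GG_n(t)$, and let the levels $u_x>0$, $x\in\mathcal X_k$, satisfy
\[
u_x^2\leq AL_k\qquad\text{and}\qquad N_{(k)}e^{-u_x^2/2}\leq L_k^A.
\]
Partition each $\mathcal X_k$ into boxes $B$. Assume that $\Cov(\Y_x,\Y_{x'})\leq1-L_{k'}^{-1/2}/A$ whenever $x\in\mathcal X_k$ and $x'\in\mathcal X_{k'}$, $k\leq k'$, lie in distinct boxes. Then, for $m$ large,
\[
\PP(\Y_x\leq u_x\ \forall x)\leq\exp\Big\{-\sum_B\PP(\exists x\in B:\Y_x>u_x)\Big\}+C(\log m)^{-5}.
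\]
\end{lemma}

\begin{proof}
Apply (T4) to finitely many blocks, and then let their number grow. It suffices to show that the pairs whose later block is $k'$ contribute $O(L^{-6})$ to the sum in (T4), where $L=L_{k'}$. Write $N=N_{(k')}$, $\ell=\exp(L^{1/4})$, and $r$ for the correlation of a pair. There are at most $CL$ blocks $k\leq k'$, and $\sum_{x\in\mathcal X_k}e^{-u_x^2/2}\leq L^C$ for each of them.

If $0<r\leq1/\ell$, the exponential in (T4) is at most $Ce^{-u_x^2/2}e^{-u_{x'}^2/2}$. These pairs contribute at most $L^C/\ell$.

Suppose that $r>1/\ell$, and let $n\leq n'$ be the two sample sizes. By \eqref{eq:cov} and $\V_n/\V_{n'}\leq n/n'$, we have $n'\leq\ell^2n$, hence $N_n\geq N\ell^{-C}$. By \eqref{eq:decay}, $|t-t'|\leq\ell^C/N$. There are thus at most $N\ell^C$ such pairs, and both of their levels satisfy $e^{-u^2/2}\leq\ell^C/N$. Moreover, $2/(1+r)\geq1+cL^{-1/2}$. Since $\log N\geq cL$, these pairs contribute at most
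\[
N\ell^C(\ell^C/N)^{1+cL^{-1/2}}\leq\exp(CL^{1/4}-cL^{1/2}).\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:inference}}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Fix $\varepsilon\in(0,1)$ and let $n_j=\lceil(1+\varepsilon)^j\rceil$. Since $a<1$, Bernstein's maximal inequality gives, uniformly in $t$,
\[
\PP\Big\{\max_{n\leq n_j}\mathfrak S_n(t)^2>2(\gamma+\varepsilon)V_{n_j}(t)\log n_j\Big\}\leq n_j^{-\gamma-\varepsilon+o(1)}.
\]
The union bound over $G_{\ell_{n_j}}$ is summable in $j$. For $n_{j-1}<n\leq n_j$ and $j$ large, $G_{\ell_n}\subset G_{\ell_{n_j}}$ and $V_{n_j}\leq(1+C\varepsilon)V_n$. Hence, almost surely for $n$ large, $\mathfrak S_n^2\leq(2\gamma+C\varepsilon)V_n\log n$ on $G_{\ell_n}$. Uniformly on $\T$, we have $\hat g_n-g=\mathfrak S_n\circ\pi_n/n+o(w_n)$, $V_n\circ\pi_n\sim\V_n\hat v_n$ and $\hat L_n\asymp w_n$. Let $\varepsilon\downarrow0$.
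\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gauss}]
Fix $0<\omega<\min\{\kappa/4,(1-a)/12\}$ and let $\varepsilon_n=n^{-\omega}$. We may assume that $m$ is large.

\textit{Step 1 (Discretization).} Let $\T_n=\T_n(n^{-D})$ with $D$ large, so that $|\T_n|\leq Cn^C$. By (G3), $\|\ZZ_n\|\leq\max_{\T_n}|\ZZ_n|+\varepsilon_n$. By \eqref{eq:osc}, the same holds for $\GG_n$, for all $n\geq m$, outside an event of probability $C/m$. Bernstein's inequality on $\T_n$ and the Borel--Cantelli lemma give
\begin{equation}\label{eq:rate}
\|\ZZ_n\|=O(\sqrt{\log n})\quad\text{a.s.}
\end{equation}
Under (R), it follows that $T_n-\|\ZZ_n\|=o(\varepsilon_n)$ a.s.

For a sequence $u$, let $P^\ZZ(u)=\PP(\max_{\T_n}|\ZZ_n|\leq u_n\ \forall n\geq m)$, and define $P^\GG(u)$ likewise. Both assertions follow from the two bounds, uniform in $u$,
\begin{align}
P^\GG(u+\varepsilon)-P^\GG(u)&\leq Cm^{-c},\label{eq:anti}\\
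P^\ZZ(u-\varepsilon)-P^\GG(u+\varepsilon)&\leq Cm^{-c},\label{eq:lind}
\end{align}
together with \eqref{eq:lind} with $\ZZ$ and $\GG$ exchanged.

\textit{Step 2 (Anti-concentration).} If $u+\varepsilon$ is never crossed but $u$ is, then the same is true within some block $[2^km,2^{k+1}m)$. Applying (T1) in each block bounds the left-hand side of \eqref{eq:anti} by $C\sum_k(2^km)^{-\omega}L_k^{1/2}\leq Cm^{-\omega/2}$.

\textit{Step 3 (Lindeberg replacement).} By monotone convergence, we may assume that only finitely many $u_n$ are finite. Let $j=(n,t,e)$ range over these $n\geq m$, $t\in\T_n$ and $e=\pm1$. Define vectors $\mathsf x_i$ by
\[
\mathsf x_{ij}=e\,n^{2\omega}\V_n^{-1/2}\zeta_i(t)\1\{i\leq n\},
\]
and $\mathsf y_i$ in the same way from $\eta_i$, taken independent of the data. Let
\[
S(w)=\sum_j\exp(w_j-n^{2\omega}u_n),\qquad H(w)=e^{-S(w)},\qquad\varpi_j(w)=\frac{\exp(w_j-n^{2\omega}u_n)}{S(w)}.
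\]
If $(\ZZ_n)$ never crosses $u-\varepsilon$ on the grids, then $S(\sum\mathsf x_i)\leq\sum_{n\geq m}Cn^Ce^{-n^\omega}\leq C/m$. If it crosses $u+\varepsilon$, then $H(\sum\mathsf x_i)\leq\exp(-e^{m^\omega})$. The same holds for $(\GG_n)$, so it remains to bound $|\EE H(\sum\mathsf x_i)-\EE H(\sum\mathsf y_i)|$.

We have $\sum_{j,l}|\partial_{jl}H|\leq(S+S^2)e^{-S}\leq C$. By Jensen's inequality, the third derivative of $H$ in a direction $\mathsf x$ is at most $(S+3S^2+S^3)e^{-S}\sum_j\varpi_j|\mathsf x_j|^3$ in absolute value. Also, $\varpi_j(w+\theta\mathsf x)\leq e^{2|\mathsf x|_\infty}\varpi_j(w)$ for $\theta\in[0,1]$. Replace $\mathsf x_i$ by $\mathsf y_i$ one index at a time, and expand $H$ around the sum of the other terms, which is independent of both. The first-order terms vanish, and the $i$-th replacement costs at most $C$ times
\[
\max_{j,l}|\EE\mathsf x_{ij}\mathsf x_{il}-\EE\mathsf y_{ij}\mathsf y_{il}|+\max_j\EE\big[e^{2|\mathsf x_i|_\infty}|\mathsf x_{ij}|^3\big]+\max_j\EE\big[e^{2|\mathsf y_i|_\infty}|\mathsf y_{ij}|^3\big].
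\]
Put $i'=i\vee m$. For $n\geq i'$, we have $n^{4\omega}/\V_n\leq C(i')^{4\omega-1}/\vv_i$. By (G2), the first term is at most $C(i')^{4\omega-1}i^{-\kappa}$, and all the variances are at most $C(i')^{4\omega-1}$. By (G1), $|\mathsf x_i|_\infty\leq C(i')^{2\omega-(1-a)/2}$, so that the second term is at most $C(i')^{6\omega-1-(1-a)/2}$. By \eqref{eq:osc}, $\EE e^{4|\mathsf y_i|_\infty}\leq C$, and the Cauchy--Schwarz inequality bounds the third term by $C(i')^{6\omega-3/2}$. The sum over $i\geq1$ is $O(m^{4\omega-\kappa}+m^{6\omega-(1-a)/2})$. This proves \eqref{eq:lind} and its counterpart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Theorem~\ref{theo:gauss}, we may replace $T_n$ by $\|\GG_n\|$. Note that $\Theta_m\leq CA$. By \eqref{eq:osc}, there is $C_0$ such that $u_n^2p_n(u_n)\leq n^{-2}$ in every block where $\min u_n^2>C_0L_k$. Discarding these blocks changes $\Pi_m$ and $\Theta_m$ by $O(1/m)$. In the remaining blocks, $u_n^2\leq CL_k$.

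\textit{Step 1 (Continuous time).} Write each $\eta_i$ as the value at time $\vv_i$ of a Gaussian process with covariance $(w\wedge w')\rho_i(t,t')$, and concatenate these independent processes. This gives a field $X(w,t)$ with independent increments in $w$, such that each $X(\cdot,t)$ is a standard Brownian motion. The field $U_s=e^{-s/2}X(e^s,\cdot)$ satisfies $U_{s_n}=\GG_n$. Let $p(s,u)=\PP(\|U_s\|>u)$. For $s\in[s_n,s_{n+1}]$, \eqref{eq:osc} gives $\PP(\|U_s-\GG_n\|>n^{-1/4})\leq C/n$. By Lemma~\ref{lem:level},
\begin{equation}\label{eq:interp}
|p(s,u)-p_n(u)|\leq Cn^{-1/5},\qquad 4\leq u^2\leq C\log n.
\end{equation}

\textit{Step 2 (Cells).} Put $u(s)=u_n$ on $[s_n,s_{n+1})$. Fix a small $\delta>0$, and cut the range of $s$ of each block into $\lceil1/\delta\rceil$ equal cells $Q$, of length at most $C\delta$. Let $u_Q^-$ and $u_Q^+$ be the minimum and the maximum of $u(s)$ on $Q$, and let
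\[
\Delta_Q=(u_Q^+)^2-(u_Q^-)^2,\qquad\theta_Q^\pm=\frac{(u_Q^\pm)^2}{2}\int_Qp(s,u_Q^\pm)\dd s.
\]
Within a block, $\sum_Q\Delta_Q\leq A$. For $n\in\I_k$ and $s\in Q\cap[s_n,s_{n+1})$, Lemma~\ref{lem:level} and \eqref{eq:interp} give
\[
|(u_Q^\pm)^2p(s,u_Q^\pm)-u_n^2p_n(u_n)|\leq C\Delta_Qq_k+L_k^{-3}.
\]
Consequently, with constants not depending on $\delta$,
\begin{equation}\label{eq:cells}
\sum_Q\theta^\pm_Q=\Theta_m+O(\delta)+o(1),\qquad\sup_{s\in Q}(u_Q^\pm)^2p(s,u_Q^\pm)\leq\bar q_k:=Cq_k+L_k^{-3},\qquad\sum_k\bar q_k\leq C.
\end{equation}
Below, $o(1)$ refers to $m\to\infty$ with $\delta$ fixed, and is uniform over the cells.

\textit{Step 3 (Proof of (i)).} Lemma~\ref{lem:local}(i), applied to finite subsets of $\T$, shows that
\[
P_Q:=\PP\Big(\sup_{s\in Q}\|U_s\|>u_Q^-\Big)\leq\theta_Q^-+o(1)\bar q_k.
\]
Hence $\sum_QP_Q\leq\Theta_m+C\delta+o(1)$ and $\sup_QP_Q\leq C\delta+o(1)$. By (T3),
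\[
\Pi_m\geq\prod_Q(1-P_Q)\geq\exp\{-\Theta_m-C\delta-o(1)\}.
\]
Let $m\to\infty$, and then $\delta\downarrow0$.

\textit{Step 4 (Height of the boundary).} Assume (L) from now on. Consider the block $k$, and write $L=L_k$ and $N=N_{(k)}$. For $n\in\I_k$, \eqref{eq:decay} provides $N'\geq NL^{-C}$ points at which the correlations of $\GG_n$ are at most $1/L$. Slepian's comparison with an equicorrelated vector, whose common component is positive with probability $1/2$, gives
\[
p_n(u)\geq\tfrac12\big[1-\exp\{-N'\bar\Phi(u/\sqrt{1-1/L})\}\big].
\]
Since $p_n(u_n)\leq A/u_n^2\to0$ and $u_n^2\leq CL$, it follows that
\begin{equation}\label{eq:height}
Ne^{-u_n^2/2}\leq L^C,\qquad\text{and in particular }u_n^2\asymp L.
\end{equation}

\textit{Step 5 (Pieces of $\T$).} In this block, use the grid $\T_{2^{k+1}m}(L^{-D})$ with $D=13/\kappa$. By \eqref{eq:osc}, for each $s$ in the block, $\|U_s\|$ exceeds the maximum of $|U_s|$ on the grid by more than $L^{-5}$ with probability at most $e^{-L^2}$.

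Cut $\T$ alternately into pieces of length $L^{D'}/N$ and gaps of length $C_1/N$, the last interval possibly being shorter. By \eqref{eq:decay}, we can choose $C_1$ so that $|r_n|\leq1/2$ between distinct pieces. The gaps contain at most $CNL^{D-D'}$ grid points. By \eqref{eq:height}, we can choose $D'$ so that, for each $s\in Q$, the probability that $|U_s|>u_Q^+$ at one of these points is at most $L^{-5}$.

Let $u'=u_Q^++L^{-5}$, and let $p_P(s)$ be the probability that $|U_s|>u'$ at some grid point of the piece $P$. The union bound and Lemma~\ref{lem:level} give, for $s\in Q$,
\begin{equation}\label{eq:pieces}
\sum_Pp_P(s)\geq p(s,u'+L^{-5})-2L^{-5}\geq p(s,u_Q^+)-L^{-4}.
\end{equation}

\textit{Step 6 (Boxes, and proof of (ii)).} Remove from $Q$ its initial part of length $L^{-1/2}$, and call the rest $Q^\circ$. Ignore the cell if $Q^\circ$ has length less than $L^{-1/2}$; in that case $\theta_Q^+\leq L^{-1/2}\bar q_k$. Otherwise, choose at most $CL^{20}$ values $s_n\in Q^\circ$ such that every point of $Q^\circ$ is within $L^{-20}$ of one of them. The box $B(Q,P)$ consists of these sample sizes, the grid points of $P$ and both signs, all with the level $u_Q^+$.

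A piece contains at most $L^C$ grid points, and at each of them $U$ is a stationary Ornstein--Uhlenbeck process in $s$. The probability that one of these processes moves by $L^{-5}$ or more over a subinterval of $Q$ of length $L^{-20}$ is at most $e^{-L^2}$. Lemma~\ref{lem:local}(ii) applies to the grid points of $P$, on $Q^\circ$ and at the level $u'$, with $h\leq L^{-1/2}$. Let $Q^{\circ\circ}$ be $Q^\circ$ without its final part of length $h$. Then
\[
\PP\{B(Q,P)\text{ contains an exceedance}\}\geq\{1-o(1)\}\frac{u'^2}{2}\int_{Q^{\circ\circ}}p_P(s)\dd s-e^{-L^2}.
\]
There are at most $CN\leq e^{CL}$ pieces. By \eqref{eq:pieces} and \eqref{eq:cells}, the sum of these probabilities over $P$ is at least $\theta_Q^+-o(1)\bar q_k-CL^{-3}$. The sum over all the boxes is therefore at least $\Theta_m-C\delta-o(1)$.

Between distinct boxes of the same cell, the correlations are at most $1/2$. Between distinct cells they are at most $\exp(-L_{k'}^{-1/2}/2)$ by \eqref{eq:cov}, where $k'$ is the later block. With \eqref{eq:height}, Lemma~\ref{lem:decouple} applies. An exceedance in a box is a crossing of $(u_n)$, so that $\Pi_m\leq\exp(-\Theta_m+C\delta)+o(1)$. Let $m\to\infty$, and then $\delta\downarrow0$.
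\end{proof}

It remains to evaluate $p_n$ in the cases (S) and (H), which we do by classical fixed-sample arguments. Put
\[
\bar p_n(u)=E_n(u^2/2)^{\nu-1}e^{-u^2/2}.
\]
In case (H), let $n^*$ be the last index with $N_{n^*}<N_n$, and call $n$ \emph{exceptional} if $s_n-s_{n^*}<(\log n)^{-1/2}$. In case (S), no $n$ is exceptional.

\begin{lemma}\label{lem:fixed}
Assume (L) and either (S) or (H), and let $\varepsilon\in(0,1/4)$. For $n$ large and all $u\geq2$, $p_n(u)\leq(1+\varepsilon)\bar p_n(u)$. If moreover $\bar p_n(u)\leq1$ and $n$ is not exceptional, then
\[
p_n(u)\geq1-\exp\{-(1-4\varepsilon)\bar p_n(u)\}-(\log n)^{-4}.
\]
\end{lemma}

\begin{proof}
In case (S), $\GG_n$ is stationary with second spectral moment $\mu_n$, and Rice's formula gives $p_n(u)\leq2\bar\Phi(u)+E_ne^{-u^2/2}$. In case (H), use the union bound over the $(t_1-t_0)N_n+O(1)$ bins. Since $E_n\to\infty$, this proves the upper bound.

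For the lower bound, put $L=\log n$. We may assume $\bar p_n(u)\geq L^{-4}$, so that $u^2\asymp L$ and $N_ne^{-u^2/2}\leq Cu$. We apply Lemma~\ref{lem:decouple} with $m=n$ and this single sample size.

In case (H), a box is one point of a bin, with one sign. Between distinct bins, $0\leq r_n\leq\V_{n^*}/\V_n\leq\exp(-L^{-1/2})$. The exceedance probabilities of the boxes add up to $\{1+o(1)\}\bar p_n(u)$.

In case (S), choose $\varepsilon'\leq\pi/\sqrt\mu$ such that $0\leq\varrho(x)\leq1-(1-\varepsilon)\mu x^2/2$ for $|x|\leq\varepsilon'$. Fill $\T$ with intervals $B$ of length $\varepsilon'/N_n$, separated by gaps of length $\varepsilon\varepsilon'/N_n$. Within an interval, $0\leq r_n(t,t')\leq\cos\{\omega(t-t')\}$, where $\omega^2=(1-\varepsilon)\mu_n$. The Gaussian process with this cosine covariance is a sinusoid with a uniform phase and an independent Rayleigh amplitude. It exceeds a level $u'$ on $B$ if its crest lies in $B$ and its amplitude exceeds $u'$. Slepian's inequality thus gives
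\[
\PP\Big(\sup_B\GG_n>u'\Big)\geq\frac{\omega|B|}{2\pi}e^{-u'^2/2}.
\]
Take $u'=u+L^{-5}$. A box is a grid of mesh $L^{-D}/N_n$ in $B$, with one sign and the level $u$. For $D$ large, as in \eqref{eq:osc}, passing to the grid loses at most $e^{-L^2}$ in probability. Hence the exceedance probabilities of the boxes add up to at least $(1-4\varepsilon)\bar p_n(u)$.

Between the two boxes of one interval, the correlations are nonpositive. Between distinct intervals, $|r_n|\leq1-c$. Indeed, the indices $i\geq n/2$ carry at least half of $\V_n$ and have $N_i\geq cN_n$. Moreover, a continuous stationary correlation function which vanishes at infinity is bounded away from $\pm1$ outside any neighborhood of $0$. Lemma~\ref{lem:decouple} concludes in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:band}]
Suppose that some boundaries satisfy Definition~\ref{def:regular} with $\bar p_n$ in place of $p_n$, and let $\bar\Theta_m$ be the corresponding version of $\Theta_m$. By Lemma~\ref{lem:fixed}, they are regular. We claim that $\Theta_m-\bar\Theta_m\to0$. The terms with $u_n^2>C\log n$, $C$ large, are negligible in both sums. So are the exceptional terms, since they occupy a length $O(L_k^{-1/2})$ of the range of $s$ in block $k$. For the other terms, use Lemma~\ref{lem:fixed}, together with $\sup_n\bar p_n(u_n)\to0$ and $\sum_{n\geq m}n^{-1}(\log n)^{-3}\to0$. Theorem~\ref{theo:main} now gives
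\begin{equation}\label{eq:explicit}
\Pi_m=e^{-\bar\Theta_m}+o(1).
\end{equation}

(i) The density $\varphi$ is bounded, so that $\inf_{n\geq m}y_n\to\infty$. The sequence $E_n$ is nondecreasing with $E_{2n}\leq CE_n$, and $\log\varphi$ is Lipschitz. Hence $u_{m,n}^2$ has uniformly bounded variation within the blocks. Moreover,
\[
\frac{u_{m,n}^2}{2}\,\bar p_n(u_{m,n})=|\log(1-\alpha)|\,\varphi(x_n)\Big(1+\frac{\nu\log y_n}{y_n}\Big)^\nu.
\]
The Lipschitz property of $\log\varphi$ also gives $\sum_k\max_{\I_k}\varphi(x_n)\leq C$, and the convergence of the Riemann sums $\sum_{x_n\leq x}\varphi(x_n)(s_{n+1}-s_n)$ to $\int_0^x\varphi$, including for $x=\infty$. Apply \eqref{eq:explicit}.

(ii) Let $\Psi(u)=u^{2\nu}e^{-u^2/2}$, which decreases for $u\geq2$, and $b_k=N_{2^k}\Psi(u_{2^k})$. The series converges if and only if $\sum_kb_k<\infty$. Take $m=2^j$. The probability that $T_n\leq u_n$ eventually is the limit, as $j\to\infty$, of $\PP(T_n\leq u_n\ \forall n\geq2^j)$.

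If $\sum b_k<\infty$, lower the boundary to $u_{2^k}$ on $[2^k,2^{k+1})$. Then \eqref{eq:explicit} applies with $\bar\Theta_m\leq C\sum_{k\geq j}b_k\to0$, and the limit is $1$.

If $\sum b_k=\infty$, raise the boundary on $[2^k,2^{k+1})$ to the constant $u\geq u_{2^{k+1}}$ for which $N_{2^{k+1}}\Psi(u)=b_{k+1}\wedge1$. Given $B>0$, stop the monitoring after the first block at which $\sum_{k\geq j}(b_{k+1}\wedge1)$ exceeds $B$. Then \eqref{eq:explicit} applies, with $A=C(B+1)$ and $\bar\Theta_m\geq cB$. The limit is at most $e^{-cB}$ for every $B$, hence it is $0$.

Finally, for $u_n^2=2\log N_n+b\log\log n$, the general term of the series is of order $n^{-1}(\log n)^{\nu-b/2}$. This gives \eqref{eq:lil}.
\end{proof}

\section{Proofs for Section~\ref{sec:learners}}

\begin{proof}[Proof of Theorem~\ref{theo:hazard}]
Let $\psi_i^f$ be the contributions of $\hat f_n$. Then $\hat\lambda_n$ has the contributions $\psi^f_i/R$ and the remainder $\mathfrak r_n=\hat f_n(1/\hat R_n-1/R)$. With $v=f/R^2$, we get $\zeta_i=(\psi_i^f-\EE\psi^f_i)/\sqrt f$. Finitely many initial indices $i$ only affect the constants.

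(i) We have $N_i\asymp i^\gamma$, $\vv_i\asymp i^a$ and $|\psi^f_i|\leq CN_i\ww_i$, which gives (G1). The contributions are Lipschitz in $t$ with constants $O(i^C)$, or constant on the bins, and $1/\sqrt f$ is Lipschitz on $\T$. For the series learner, these bounds follow from property (S1) in MP. Together with the form of $\rho_i$, this gives (G3) and (L).

For (G2), we use the following bounds, uniform in $t,t'\in\T$:
\begin{equation}\label{eq:K}
\begin{gathered}
\int\mathsf K_i(y,t)^2\dd y\leq CN_i,\qquad\int(y-t)^2\mathsf K_i(y,t)^2\dd y\leq C,\\
\int\mathsf K_i(y,t)\mathsf K_i(y,t')\dd y=\frac{\vv_i}{\ww_i}\rho_i(t,t')+O(1).
\end{gathered}
\end{equation}
They are immediate for the kernel and the histogram. For the series, rescale to $\tau_0=1$ and write $J=J_i$. Appendix~D.1 of MP shows that
\[
\mathsf K_i(y,t)=\mathcal D(y-t)+\mathcal D(y+t)+e_1(y)e_1(t)+e_2(y)e_2(t),\qquad\mathcal D(x)=\frac{\sin\{(J-3/2)\pi x\}}{2\sin(\pi x/2)},
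\]
where $e_1,e_2$ have unit $L^2$ norm and are $O(J^{-1/2})$ on $\T$. For $t\in\T$ and $y\in[0,1]$, we have $\mathcal D(y+t)=O(1)$ and $\mathcal D(y-t)=J\varrho(J(y-t))+O(1)$. This gives the first two bounds in \eqref{eq:K}. The third integral equals $\mathsf K_i(t,t')$, because $\mathsf K_i$ is a projection kernel, and the third bound follows.

Now
\[
\EE[\psi^f_i(t)\psi^f_i(t')]=\iint\mathsf K_i(y,t)\mathsf K_i(y,t')W_i(\z_c)^2f_{Y,I,\X}(y,1,(\z_c,\x_d))\,\dd y\,\dd\z_c.
\]
The density is Lipschitz, and $\{f(t)f(t')\}^{1/2}$ lies between $f(t)$ and $f(t')$. On the support of $W_i$, the density therefore differs from $\{f(t)f(t')\}^{1/2}$ by at most $C(i^{-\gamma}+|y-t|+|y-t'|)$. By \eqref{eq:K} and the Cauchy--Schwarz inequality,
\[
\EE[\psi^f_i(t)\psi^f_i(t')]=\vv_i\big[\{f(t)f(t')\}^{1/2}\rho_i(t,t')+O(i^{-\gamma/2})\big].
\]
Since $\EE\psi_i^f=O(1)$, this proves (G2).

By \eqref{eq:rate}, $\|\hat f_n-f\|=O(n^{-\mathfrak b}+\sigma_n\sqrt{\log n})$ a.s., where $\sigma_n\asymp n^{-(1-a)/2}$. Thus $\hat v_n/v\to1$ at a polynomial rate, and $\|\mathfrak r_n\|=O(n^{-\mathfrak d})$. Since $2\mathfrak d>1-a$, Condition (R) holds for the smoothed hazard. It holds for $\lambda$ when $2\mathfrak b>1-a$, which is the stated restriction on $\gamma$.

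(ii) The sign of $K$ was not used above. A second-order Taylor expansion, in which the terms of orders one and two integrate to zero, gives $\|\EE\psi_i^f-f\|=O(i^{-3\gamma})$. Hence we can take $\mathfrak b=3\gamma$, and $6\gamma>4\gamma=1-a$.

(iii) The verification of (G), (L) and (R) for the smoothed hazard is unaffected by the logarithmic factors, after decreasing $\kappa$. By \eqref{eq:lil}, \eqref{eq:first} holds with the smoothed hazard in place of $g$. Here $\sigma_n^2\log n\asymp N_n^{d_c+1}(\log n)/n\asymp N_n^{-4}$, so that $\hat L_n\asymp N_n^{-2}$, which is the stated rate. The same Taylor expansion, with uniformly continuous second derivatives, gives $\|\EE\psi_i^f-f\|=o(N_i^{-2})$. By averaging, the bias is $o(N_n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cumhaz}]
The contributions of $\hat\Lambda_n$ are those of $\hat f_n$ with $\mathsf K_i(y,t)$ replaced by $\mathsf K_i^\Lambda(y,t)=\int_0^t\mathsf K_i(y,t')R(t')^{-1}\dd t'$. The proofs of part (ii) of Propositions~3--5 of MP show that, uniformly in $t$,
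\[
|\mathsf K_i^\Lambda|\leq C\qquad\text{and}\qquad\int\{\mathsf K_i^\Lambda(y,t)-\1\{y\leq t\}/R(y)\}^2\dd y\leq Ci^{-\gamma}.
\]
By the Cauchy--Schwarz inequality, the $i$-th contribution has covariance $\ww_i\{v(t\wedge t')+O(i^{-\gamma/2})\}$. It is bounded by $C\ww_i\asymp i^{\gamma d_c}$, and Lipschitz in $t$ with a constant $O(i^C)$. Hence (G) holds, with $N_i\equiv1$ and $\rho_i(t,t')=\{v(t\wedge t')/v(t\vee t')\}^{1/2}$. By the same propositions, $\hat f_n$ converges to $f$ at a polynomial rate and has bias $O(n^{-\mathfrak b})$, uniformly on $[0,t_1]$. The remainder of $\hat\Lambda_n$ is $O(n^{-\mathfrak d})$, and $\sigma_n\asymp n^{-(1-\gamma d_c)/2}$. Thus (R) holds for $\Lambda$.

The field $(\GG_n(t))_{n\geq m,\,t\in\T}$ has the law of $(\mathsf O(x_n,\log\{v(t)/v(t_0)\}))$. The second argument ranges over $[0,l_0]$, where $l_0=\log\{v(t_1)/v(t_0)\}$.

Let $F_l^{\bar x}(b)$ be defined as $F_l(b)$, with $x$ restricted to $[0,\bar x]$. It lies in $(0,1)$ for $b>0$, so it is continuous in $b>0$ by (T2). By the continuity of the paths, it is jointly continuous in $(l,b)$. Piterbarg's inequality \citep[Theorem~8.1]{P1996} bounds the probability that $|\mathsf O|$ exceeds $u\geq1$ on $[j,j+1]\times[0,l]$ by $C(1+l)u^Ce^{-u^2/2}$. For $u=b+\sqrt{2\log(1+j)}$, we have
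\[
e^{-u^2/2}\leq(1+j)^{-1}\exp\{-b\sqrt{2\log(1+j)}\},
\]
so that these bounds are summable in $j$. Hence $F_l^{\bar x}(b)\to F_l(b)$ as $\bar x\to\infty$, locally uniformly in $l\geq0$ and $b>0$. It follows that $F$ is jointly continuous, with $F_l(0+)=0$ and $F_l(\infty)=1$. In particular, $\hat b_m$ is well defined.

The mesh of $(x_n)_{n\geq m}$ tends to zero. By the above and Theorem~\ref{theo:gauss}, the coverage of the band with a fixed $b>0$ in place of $\hat b_m$ tends to $F_{l_0}(b)$. For small $\varepsilon>0$, choose $b_\pm$ with $F_{l_0}(b_\pm)=1-\alpha\pm\varepsilon$. Since $\hat l_m\to l_0$ a.s., we have $b_-<\hat b_m<b_+$ for $m$ large, almost surely. The coverage is thus asymptotically between $1-\alpha-\varepsilon$ and $1-\alpha+\varepsilon$. The statement on the survival function concerns the same event.
\end{proof}

\end{document}
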